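\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\R{\mathbb{R}}
\newcommand\cube{\{0,1\}^n}
\newcommand\norm[1]{\| #1 \|}
\newcommand\inner[2]{\langle{#1},{#2}\rangle}
\newcommand\eps{\varepsilon}
\newcommand\Tail{{\sf Tail}}
\newcommand\var{{\sf var}}
\newcommand\Piv{{\sf Piv}}
\newcommand\Maj{{\sf Maj}}
\newcommand\cJ{\mathcal{J}}

\title{Optimal Junta Theorems from the Tail of the Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a junta is needed to approximate a Boolean function $f$ on the hypercube, given a bound on its sensitivity $s_f$. Our results include:
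\begin{enumerate}
\item If $\E[s_f^p]\le A$ for some $p>1/2$, then $f$ is $\eps$-close to a junta of size
$(CA/\eps)^{2/(2p-1)}\,2^{C(A/\eps)^{1/p}}$, where $C$ is absolute. Both factors are needed. This improves a theorem of Eldan, Kindler, Lifshitz and Minzer, and extends it to all $p>1/2$.
\item Every $f$ is $O(\E[\sqrt{s_f}\,1_{s_f>d}])$-close to a junta of size $O(8^d)$. A two-parameter form of this inequality determines, up to absolute constants in the parameters, the optimal junta theorem for the hypothesis $\E[\phi(s_f)]\le A$, for every non-decreasing $\phi$.
\end{enumerate}
\end{abstract}

\section{Introduction}
\subsection{Sensitivity and Juntas}
Junta theorems say that a Boolean function with a small boundary essentially depends on few coordinates. For $f\colon\cube\to\{0,1\}$, an edge $(x,x\oplus e_i)$ is \emph{sensitive} if $f$ differs on its endpoints. The \emph{sensitivity} $s_f(x)$ counts the sensitive edges at $x$, and the \emph{influence} $I_i[f]$ is the fraction of edges in direction $i$ that are sensitive. A \emph{$J$-junta} is a Boolean function that depends on at most $J$ coordinates. Two functions are \emph{$\eps$-close} if they disagree on at most an $\eps$ fraction of the cube. Expectations are over the uniform measure $\mu$, and $\log$ has base $2$.

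There are two classical results. Simon~\cite{Simon} proved that if $s_f\le d$ everywhere, then $f$ is an $O(d4^d)$-junta. The base $4$ is optimal, as the monotone address function of Wegener~\cite{Wegener} shows. Friedgut~\cite{Friedgut} proved that if $\E[s_f]\le A$, then $f$ is $\eps$-close to a $2^{O(A/\eps)}$-junta.

The quantity $\E[\sqrt{s_f}]$ appears in the isoperimetric inequalities of Talagrand~\cite{Tal} and of Eldan and Gross~\cite{EG}. It is bounded for the majority function, so no junta theorem holds at the exponent $1/2$. Eldan, Kindler, Lifshitz and Minzer showed that one does hold just above it.

\begin{thm}[\cite{EKLM}]\label{thm:EKLM}
Let $\eta>0$ and $p\in[1/2+\eta,1]$. A Boolean function with $\E[s_f^p]\le A$ is $\eps$-close to a junta of size $2^{C(\eta)(A/\eps)^{1/p}}$.
\end{thm}

Their proof gives $C(\eta)=O(1/\eta)$. The tribes function shows that the power $1/p$ is right for each fixed $p$. This leaves open how the theorem breaks down as $p\to1/2$, and what lies between $p=1$ and Simon's theorem at $p=\infty$.

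For integer $p$, Lovett, Tal and Zhang~\cite{LTZ} bounded the $p$th moment of the Fourier distribution in terms of that of the sensitivity, as conjectured in~\cite{GSTW}. Such bounds can be combined with Bourgain's junta theorem~\cite{Bourgain,KKO}, with constants that depend on $p$. Other recent work has sharpened the constants in the isoperimetric inequalities~\cite{DIRX} and extended them to other measures~\cite{IZ,CCZ}. To our knowledge, Theorem~\ref{thm:EKLM} has remained the best junta theorem for $p<1$.

\subsection{Our Results}
Our results are of two kinds.
\begin{enumerate}
\item {\bf Optimal junta sizes.} We find the junta size forced by a bound on $\E[s_f^p]$, with constants that do not depend on $p$. We then do the same for an arbitrary non-decreasing function of the sensitivity.
\item {\bf Tail inequalities.} We bound the distance from a junta using only the points of high sensitivity. This puts the theorems of Simon and Friedgut, and Theorem~\ref{thm:EKLM}, into one inequality. The proof also gives a local form of the Eldan--Gross inequality.
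\end{enumerate}

\subsection{Optimal Junta Sizes}
We begin with moments.

\begin{thm}\label{thm:moments}
There are absolute constants $c,C>0$ such that the following hold for all $p>1/2$ and $0<\eps\le A$.
\begin{enumerate}
\item Every $f\colon\cube\to\{0,1\}$ with $\E[s_f^p]\le A$ is $\eps$-close to a junta of size
\[
\left(CA/\eps\right)^{\frac{2}{2p-1}}\cdot 2^{C(A/\eps)^{1/p}}.
\]
\item If $\eps\le c$ and $(A/\eps)^{1/p}\ge C\log(1/\eps)$, then some Boolean function with $\E[s_f^p]\le A$ is not $\eps$-close to any junta of size $(cA/\eps)^{\frac{2}{2p-1}}\cdot 2^{c(A/\eps)^{1/p}}$.
\end{enumerate}
\end{thm}

Thus, in the exponent, $1/(2p-1)$ multiplies $\log(CA/\eps)$ rather than $(A/\eps)^{1/p}$. Some condition like the one in the second item is needed. Indeed, if $p\le1$ and $(A/\eps)^{1/p}\le c\log(1/\eps)$, then $f$ is $\eps$-close to a constant, because $\E[s_f^p]\ge\Omega(\var(f)\log^p(1/\var(f)))$; see~\cite[Section 3]{EKLM}.

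The next result has no restriction on the parameters. Let $\phi\colon\{0,1,2,\ldots\}\to[0,\infty)$ be non-decreasing, with $\phi(0)=0$. Let $J_\phi(A,\eps)$ be the least integer $J$, or $\infty$, such that every Boolean function with $\E[\phi(s_f)]\le A$ is $\eps$-close to a $J$-junta. For $K>0$ define
\[
d_\phi(K)=\sup_{s\ge1}\ \min\Big(s,\frac{K^2s}{\phi(s)^2}\Big),
\qquad
N_\phi(K)=\sup\big(\{1\}\cup\{s\ge1:\ \phi(s)\le K\sqrt s\}\big).
\]
For $\phi(s)=s^p$ and $K\ge 1$, these are about $K^{1/p}$ and $K^{2/(2p-1)}$. Finally, for $b>0$ let
\[
\Lambda_b=\sup_\delta\ N_\phi(bA/\delta)\cdot2^{b\,d_\phi(bA/\delta)}.
\]
The supremum is over all $\delta$ with $\eps\le\delta\le\min(b,1/2)$ and $\log(1/\delta)\le b\,d_\phi(bA/\delta)$. We call such $\delta$ \emph{admissible}, and set $\Lambda_b=0$ if there are none. If $\eps$ itself is admissible, the supremum is attained at $\delta=\eps$.

\begin{thm}\label{thm:general}
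There are absolute constants $c,C>0$ such that $\Lambda_c\le J_\phi(A,\eps)\le\Lambda_C$ for all $\phi$ as above and all $A,\eps>0$.
\end{thm}

\begin{corollary}\label{cor:iff}
$J_\phi(A,\eps)$ is finite for all $A,\eps>0$ if and only if $\phi(s)/\sqrt s\to\infty$.
\end{corollary}
\begin{proof}
If $\phi(s)/\sqrt s\to\infty$, then $d_\phi(K)\le N_\phi(K)<\infty$ for all $K$. Both are non-decreasing in $K$, so $\Lambda_C<\infty$. Otherwise there is $K_0>0$ with $\phi(s)\le K_0\sqrt s$ for infinitely many $s$. Then $N_\phi(K)=\infty$ and $d_\phi(K)\ge(K/K_0)^2$ for $K\ge K_0$, so $\Lambda_c=\infty$ when $\eps=\min(c,1/2)$ and $A$ is large.
\end{proof}

The qualitative ``if'' direction can also be extracted from the restriction argument of~\cite{EKLM} and Bourgain's theorem. The point of Theorem~\ref{thm:general} is that the two bounds match.

\subsection{Tail Inequalities and Robust Versions}
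The upper bounds come from an inequality for the quantity
\[
\Tail_d(f)=\E\big[\sqrt{s_f}\cdot1_{s_f>d}\big].
\]

\begin{thm}\label{thm:tail}
There is an absolute constant $C_0$ such that for all $d,N\ge1$, every $f\colon\cube\to\{0,1\}$ is $\eps$-close to a junta of size $C_0N8^d$, where
\[
\eps=C_0\left(\frac{\Tail_d(f)}{\sqrt d}+\Tail_N(f)\right).
\]
The base $8$ may be replaced by any constant larger than $e^2$, with $C_0$ depending on that constant.
\end{thm}

Taking $N=d$ and a base slightly below $8$ gives the inequality in the abstract. Points of sensitivity at most $d$ contribute nothing to this error, and the junta size does not depend on the error. In particular the statement contains Simon's theorem up to the base of the exponent, and so no base below $4$ is possible. We can reach the base $4$ if we allow a polynomial loss in the error.

\begin{thm}\label{thm:simon}
For all $1\le r\le d$, every $f\colon\cube\to\{0,1\}$ is $O\big((d/r)^2\sqrt d\cdot\Tail_d(f)\big)$-close to a junta of size $d4^{d+r}$.
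\end{thm}

With $r=1$ and $\Tail_d(f)=0$ this is Simon's bound. We have not determined the best base in Theorem~\ref{thm:tail} itself; it lies in $[4,e^2]$.

The method also gives robust versions. An \emph{assignment} gives each sensitive edge to one of its two endpoints. Let $\Piv(x)$ be the set of directions of the edges given to $x$, and let $\sigma(x)=|\Piv(x)|\le s_f(x)$. This covers Talagrand's one-sided sensitivity and the red/blue sensitivities of~\cite{EKLM}.

\begin{thm}\label{thm:robust}
For every $f\colon\cube\to\{0,1\}$ and every assignment, the following hold.
\begin{enumerate}
\item If $1/2<p\le1$, the first item of Theorem~\ref{thm:moments} holds with $\E[\sigma^p]$ in place of $\E[s_f^p]$.
\item Let $M(x)=\sum_{i\in\Piv(x)}I_i[f]^2$. Then, with points where $\sigma(x)=0$ contributing $0$,
\[
\E_x\left[\sqrt{\frac{\sigma(x)}{\log(2+1/M(x))}}\right]\ge\Omega(\var(f)).
\]
\end{enumerate}
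\end{thm}

Replacing $M(x)$ by the larger quantity $\sum_{i=1}^nI_i[f]^2$ gives the Eldan--Gross inequality~\cite{EG}.

\subsection{Proof Overview}
Let $g$ be the average of $f$ over the coordinates outside a candidate junta, and let $h=f-g$. We split $\norm h_2^2$ into a high-degree part and a low-degree part, using noise at rate about $1/d$. In both parts, points of low sensitivity contribute less than $\norm h_2^2$ itself, so their contribution can be absorbed. This is possible because $f$ is Boolean, and hence $\norm h_1=2\norm h_2^2$.

For the high-degree part, edges with two endpoints of low sensitivity are handled by $\norm h_1$. Every other sensitive edge is charged to an endpoint of high sensitivity. For the low-degree part, we split each noisy derivative of $f$ into large and small values. Hypercontractivity absorbs the large values. The small values form a vector field that is bounded in both $\ell_\infty$ and $\ell_2$, and pairing it with the gradient of $f$ gives $\min(\tau s_f,2\sqrt{s_f})$ for a small parameter $\tau$. Here we charge each edge to its endpoints in proportion to $|h|$.

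The lower bounds use an address function whose addresses are Hamming balls and whose targets are majorities.

Several ingredients come from earlier work. The use of two noise rates, and the split into large and small values, follow~\cite{EKLM}, which builds on~\cite{Bourgain,KKO}. Combining the heat semigroup with hypercontractivity follows Cordero-Erausquin and Ledoux~\cite{CL}, and the proofs of the Eldan--Gross inequality by van Handel~\cite{Rosenthal} and by Ivanisvili and Zhang~\cite{IZ}. The proof of Theorem~\ref{thm:simon} is a robust form of Simon's argument, and it uses random partitions of the coordinates as in Peres~\cite{Peres}.

\section{Preliminaries}
\paragraph{Notation.} We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$. The letter $f$ always denotes a function $\cube\to\{0,1\}$, while $F,G$ are real-valued. Norms and inner products are with respect to $\mu$.

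\subsection{Fourier Analysis and Noise}
We expand $F=\sum_S\widehat F(S)\chi_S$, where $\chi_S(x)=\prod_{i\in S}(-1)^{x_i}$; see~\cite{ODonnell}. Let $D_iF(x)=F(x)-F(x\oplus e_i)$. Then $D_iF=2\sum_{S\ni i}\widehat F(S)\chi_S$, and $\sum_i|D_if|=\sum_i(D_if)^2=s_f$. A function $v$ is \emph{$i$-odd} if $v(x\oplus e_i)=-v(x)$ for all $x$. For such $v$ we have $\inner{D_iF}{v}=2\inner Fv$.

For $R\subseteq[n]$ and $t\ge0$, let $P^R_tF(x)=\E[F(y)]$, where $y$ is obtained from $x$ by flipping each coordinate of $R$ independently with probability $(1-e^{-t})/2$. This operator multiplies $\widehat F(S)$ by $e^{-t|S\cap R|}$. We write $P_t=P_t^{[n]}$. These operators are self-adjoint, contract every $L_q$ norm, commute with each other and with $D_i$, and preserve $i$-odd functions. Comparing Fourier coefficients gives, for $0\le t\le\infty$,
\begin{equation}\label{eq:heat}
\inner{F}{G-P^R_tG}=\frac14\int_0^t\sum_{i\in R}\inner{D_iP^R_uF}{D_iG}\,du.
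\end{equation}

Let $\beta(u)=(e^{2u}-1)^{-1/2}$, so that $\int_0^t\beta\le\sqrt{2t}$ and $\int_0^\infty\beta=\pi/2$. The following gradient estimate is standard. The kernel computation in its proof appears, for example, in~\cite{IHV}.

\begin{fact}\label{fact:grad}
If $F$ takes values in an interval of length $\lambda$, then $\sum_{i\in R}(D_iP^R_uF(x))^2\le\lambda^2\beta(u)^2$ for all $x$ and all $u>0$.
\end{fact}
\begin{proof}
Let $\rho=e^{-u}$, let $y$ be as in the definition of $P_u^RF(x)$, and put $\xi_i=(-1)^{x_i+y_i}$. The variables $\zeta_i=(\xi_i-\rho)/\sqrt{1-\rho^2}$, for $i\in R$, are orthonormal and have mean zero. Replacing $x$ by $x\oplus e_i$ multiplies the probability of $y$ by $\frac{1-\rho\xi_i}{1+\rho\xi_i}=1-2\beta(u)\zeta_i$. Hence $D_iP_u^RF(x)=2\beta(u)\E[F(y)\zeta_i]$. By Bessel's inequality, the sum is at most $4\beta(u)^2\var(F(y))\le\lambda^2\beta(u)^2$.
\end{proof}

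We will charge edges to their endpoints as follows.

\begin{fact}\label{fact:charge}
Let $a,w\ge0$ be functions on $\cube$. Suppose that $a(x)=a(x\oplus e_i)$ for all $x$, and that $w(x)+w(x\oplus e_i)\ge1$ whenever $a(x)>0$. Then $\E[a]\le2\E[wa]$.
\end{fact}
\begin{proof}
We have $2\E[wa]=\E_x[(w(x)+w(x\oplus e_i))a(x)]$.
\end{proof}

\subsection{Hypercontractivity}
The hypercontractive inequality~\cite{Bonami,ODonnell} states that $\norm{P_tF}_{1+e^{2t}}\le\norm F_2$ and $\norm{P_tF}_2\le\norm F_{1+e^{-2t}}$. The first bound and H\"older's inequality give, for every $Z\subseteq\cube$,
\begin{equation}\label{eq:hc1}
\E[(P_tF)^21_Z]\le\mu(Z)^{\tanh t}\norm F_2^2.
\end{equation}
The second bound gives
\begin{equation}\label{eq:hc2}
\norm{P_tF}_2^2\le\norm F_1^{1+\tanh t}\qquad\text{if }|F|\le1.
\end{equation}
We will use that $\tanh t\ge t-t^3/3\ge t/2$ for $0\le t\le1$.

\subsection{Projections onto Juntas}
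Given $\cJ\subseteq[n]$, we use the notation
\[
R=[n]\setminus\cJ,\qquad g=P_\infty^Rf,\qquad h=f-g,\qquad V=\norm h_2^2=\sum_{S\not\subseteq\cJ}\widehat f(S)^2.
\]
Since $f$ is Boolean, $|h|\le 1$ and $\norm h_1=2\E[g(1-g)]=2V\le1/2$. Rounding $g$ gives a junta on $\cJ$ at distance $\E[\min(g,1-g)]\le\norm h_1$ from $f$. It therefore suffices to bound $\norm h_1$. By~\eqref{eq:heat},
\begin{equation}\label{eq:V}
V=\frac14\int_0^\infty\sum_{i\in R}\inner{D_iP_u^Rf}{D_if}\,du.
\end{equation}

We rank the coordinates by $\omega_i=\sum_{S\ni i}\widehat f(S)^2/|S|$, the Shapley values of the variance~\cite{Owen}. For an integer $J\ge0$, the \emph{top $J$ coordinates} are the $\min(J,n)$ coordinates with the largest $\omega_i$.

\begin{fact}\label{fact:top}
If $i$ is not among the top $J$ coordinates, then $\norm{P_tD_if}_2^2\le\frac1{4t(J+1)}$ for all $t>0$.
\end{fact}
\begin{proof}
As $\sum_j\omega_j=\var(f)\le1/4$, we have $\omega_i\le\frac1{4(J+1)}$. Since $4ke^{-2tk}\le1/t$ for all $k\ge 0$, we have $\norm{P_tD_if}_2^2=4\sum_{S\ni i}e^{-2t|S|}\widehat f(S)^2\le\omega_i/t$.
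\end{proof}

\section{Junta Theorems from the Tail}
In this section we prove Theorems~\ref{thm:tail},~\ref{thm:simon} and~\ref{thm:robust}. For $d\ge1$, let $H=\{x:s_f(x)>d\}$. Let $B_i$ be the set of $x$ such that the edge $(x,x\oplus e_i)$ is sensitive and has no endpoint in $H$. The set $B_i$ is invariant under flipping $i$, and each point lies in at most $d$ of the sets $B_i$. Every other sensitive edge meets $H$. Thus, if $v_i$ is $i$-odd for each $i\in R$, then Fact~\ref{fact:charge} with $w=1_H$ and Cauchy--Schwarz give
\begin{equation}\label{eq:heavy}
\sum_{i\in R}\inner{v_i}{(1-1_{B_i})D_if}\le2\,\Tail_d(f)\cdot\max_x\Big(\sum_{i\in R}v_i(x)^2\Big)^{1/2}.
\end{equation}
This holds for any $R\subseteq[n]$. Our first lemma controls the high degrees.

\begin{lemma}\label{lem:high}
For all $F\colon\cube\to\R$, $d\ge1$ and $t>0$,
\[
\inner F{f-P_tf}\le\frac{td}2\norm F_1+\sqrt{2t}\,\norm F_\infty\Tail_d(f).
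\]
In particular, for every $\cJ\subseteq[n]$,
\begin{equation}\label{eq:high}
V-\norm{P_th}_2^2\le2td\,V+2\sqrt t\,\Tail_d(f).
\end{equation}
\end{lemma}
\begin{proof}
Apply~\eqref{eq:heat} to $P_t$, and write $D_if=1_{B_i}D_if+(1-1_{B_i})D_if$. The first summand is $i$-odd, so
\[
\sum_i\inner{D_iP_uF}{1_{B_i}D_if}=2\Big\langle P_uF,\sum_i1_{B_i}D_if\Big\rangle\le2d\norm F_1.
\]
By~\eqref{eq:heavy} and Fact~\ref{fact:grad}, the second summand contributes at most $4\beta(u)\norm F_\infty\Tail_d(f)$. Integrating over $u\le t$ proves the first claim. For~\eqref{eq:high}, take $F=h$ and time $2t$, and note that $\inner h{f-P_{2t}f}=V-\norm{P_th}_2^2$ and $\norm h_1=2V$.
\end{proof}

The second lemma controls the low degrees.

\begin{lemma}\label{lem:low}
Let $\cJ$ be the top $J$ coordinates, let $t,\tau>0$, and put $\alpha=\frac1{4t\tau^2(J+1)}$. Then
\[
\norm{P_th}_2^2\le\alpha^{\tanh t}\,V+\E\big[|h|\cdot\min(\tau s_f,2\sqrt{s_f})\big].
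\]
\end{lemma}
\begin{proof}
For $i\in R$ and $u>0$, let $a_{i,u}=P_tP_u^RD_if$. By Parseval's identity,
\[
\norm{P_th}_2^2=\frac12\int_0^\infty\sum_{i\in R}\norm{a_{i,u}}_2^2\,du,
\qquad
V=\frac12\int_0^\infty\sum_{i\in R}\norm{P_u^RD_if}_2^2\,du.
\]
Let $Z_{i,u}=\{x:|a_{i,u}(x)|>\tau e^{-u}\}$. We bound the contributions of $Z_{i,u}$ and of its complement separately.

\paragraph{Large values.}
Every character in $D_if$ contains $i\in R$, so $\norm{a_{i,u}}_2\le e^{-u}\norm{P_tD_if}_2$. By Chebyshev's inequality and Fact~\ref{fact:top}, $\mu(Z_{i,u})\le\alpha$. By~\eqref{eq:hc1},
\[
\E[a_{i,u}^21_{Z_{i,u}}]\le\alpha^{\tanh t}\norm{P_u^RD_if}_2^2.
\]
Hence the large values contribute at most $\alpha^{\tanh t}V$ to $\norm{P_th}_2^2$.

\paragraph{Small values.}
Let $b_{i,u}=a_{i,u}(1-1_{Z_{i,u}})$ and $v_{i,u}=P_tP_u^Rb_{i,u}$. Both are $i$-odd, and
\[
\E[a_{i,u}^2(1-1_{Z_{i,u}})]=\inner{a_{i,u}}{b_{i,u}}=\inner{D_if}{v_{i,u}}.
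\]
We have $|b_{i,u}|\le\tau e^{-u}$. Fact~\ref{fact:grad}, applied to $P_tf$, gives $\sum_{i\in R}b_{i,u}^2\le\sum_{i\in R}a_{i,u}^2\le\beta(u)^2$. Both bounds are preserved by averaging, so at every point
\begin{equation}\label{eq:field}
|v_{i,u}|\le\tau e^{-u},\qquad\sum_{i\in R}v_{i,u}^2\le\beta(u)^2.
\end{equation}
On a sensitive edge in a direction $i\in R$, the function $g$ is constant and $f$ takes both values. Thus $|h(x)|+|h(x\oplus e_i)|=1$. Fact~\ref{fact:charge} with $w=|h|$, followed by~\eqref{eq:field}, gives
\begin{equation}\label{eq:pair}
\sum_{i\in R}\inner{D_if}{v_{i,u}}\le2\E\Big[|h|\sum_{i\in R}|D_if||v_{i,u}|\Big]
\le2\E\big[|h|\min(\tau e^{-u}s_f,\beta(u)\sqrt{s_f})\big].
\end{equation}
Half of the integral of the right side over $u>0$ is at most $\E[|h|\min(\tau s_f,\frac\pi2\sqrt{s_f})]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}
Fix $0<\gamma\le1$, and let $\cJ$ be the top $J$ coordinates. We show that if $J+1\ge25000\,\gamma^{-5}d^2Ne^{(2+\gamma)d}$, then
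\begin{equation}\label{eq:main}
\norm h_1\le\frac{200}{\gamma^2}\left(\frac{\Tail_d(f)}{\sqrt d}+\Tail_N(f)\right).
\end{equation}
This implies the theorem, since the factor $d^2$ is absorbed by any base larger than $e^{2+\gamma}$. For the base $8$, take $\gamma=1/20$.

Set $t=\frac\gamma{10d}$ and $\tau=\frac{\gamma^2}{100\sqrt{dN}}$. The assumption on $J$ says that $\alpha\le e^{-(2+\gamma)d}$ in Lemma~\ref{lem:low}. Put $z=\gamma/5+0.09\gamma^2\le0.29\gamma$. Since $\tanh t\ge t(1-\gamma^2/300)$, we have $(2+\gamma)d\tanh t\ge z$. Therefore
\[
1-2td-\alpha^{\tanh t}\ge1-\frac\gamma5-\Big(1-z+\frac{z^2}2\Big)\ge\frac{\gamma^2}{25}.
\]
Adding~\eqref{eq:high} to Lemma~\ref{lem:low}, we get
\[
\frac{\gamma^2}{25}V\le2\sqrt t\,\Tail_d(f)+\E\big[|h|\min(\tau s_f,2\sqrt{s_f})\big].
\]
If $s_f\le N$, then $\tau s_f\le\frac{\gamma^2}{100}\sqrt{s_f/d}$. Also $\E[|h|\sqrt{s_f/d}]\le2V+\Tail_d(f)/\sqrt d$. Hence the last expectation is at most
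\[
\frac{\gamma^2}{50}V+\frac{\gamma^2}{100}\cdot\frac{\Tail_d(f)}{\sqrt d}+2\,\Tail_N(f).
\]
Rearranging gives $\frac{\gamma^2}{50}V\le\Tail_d(f)/\sqrt d+2\Tail_N(f)$. As $\norm h_1=2V$, this proves~\eqref{eq:main}.\qed

\subsection{Proof of Theorem~\ref{thm:simon}}
The base $e^2$ came from hypercontractivity. To reach $4$ we use the edge-isoperimetric inequality~\cite{Harper,Hart}. It states that a set $B'\subseteq\{0,1\}^m$ of density $\theta$ satisfies
\[
\sum_{j=1}^m\Pr_z[z\in B',\,z\oplus e_j\notin B']\ge\theta\log(1/\theta).
\]
We first transfer it from single edges to noise.

\begin{lemma}\label{lem:sse}
Let $L>0$, let $m\geq 1$ be an integer, and let $B\subseteq\cube$ satisfy $\mu(B)\le2^{-L}$. Let $x$ be uniform, and obtain $y$ by flipping each coordinate of $x$ independently with probability $1/m$. Then
\[
m\Pr[x\in B,\,y\notin B]\ge\mu(B)\big(L-1-2L^2/m\big).
\]
\end{lemma}
\begin{proof}
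We may assume that $B$ is nonempty. Choose a uniformly random map $\pi\colon[n]\to[m]$, independently of $x$. For $z\in\{0,1\}^m$, let $x(z)=x\oplus(z_{\pi(1)},\ldots,z_{\pi(n)})$. Let $\theta$ be the density of $B'=\{z:x(z)\in B\}$, so that $\E[\theta]=\mu(B)$. Each pair $(x(z),x(z\oplus e_j))$ is distributed as $(x,y)$. By the edge-isoperimetric inequality, and Jensen's inequality for the measure weighted by $\theta$,
\[
m\Pr[x\in B,\,y\notin B]\ge\E[\theta\log(1/\theta)]\ge\mu(B)\log\frac{\mu(B)}{\E[\theta^2]}.
\]
Now $\E[\theta^2]=\Pr[x(z),x(z')\in B]$ for independent uniform $z,z'$. Given $z$ and $z'$, the two points differ in each coordinate independently with probability $(1-\rho)/2$, where $\rho=1-2|z\oplus z'|/m$. By~\eqref{eq:hc2} with $e^{-2t}=|\rho|$, the probability that both lie in $B$ is
\[
\sum_S\rho^{|S|}\widehat{1_B}(S)^2\le\sum_S|\rho|^{|S|}\widehat{1_B}(S)^2\le\mu(B)^{1+\frac{1-|\rho|}{1+|\rho|}}\le\mu(B)\,2^{-L(1-2|\rho|)}.
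\]
Since $\rho$ is an average of $m$ independent signs, $\E[e^{\lambda|\rho|}]\le2e^{\lambda^2/(2m)}$ for $\lambda\ge0$. Thus $\E[2^{2L|\rho|}]\le2^{1+2L^2/m}$, and $\E[\theta^2]\le\mu(B)2^{-L+1+2L^2/m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simon}]
Let $L=2d+2r$ and $\cJ=\{i:\mu(B_i)>2^{-L}\}$. Since $\sum_i\mu(B_i)\le d$, we have $|\cJ|\le d4^{d+r}$. Put $\Sigma=\sum_{i\in R}\mu(B_i)$. Splitting $D_if$ in~\eqref{eq:V} according to $B_i$, and using Fact~\ref{fact:grad} and~\eqref{eq:heavy}, gives
\[
V\le\frac\pi8\big(\Sigma+2\,\Tail_d(f)\big).
\]
It remains to bound $\Sigma$.

Let $m=\lceil72d^2/r\rceil$, and let $x,y$ be as in Lemma~\ref{lem:sse}. This is the noise of $P_t$ for $t=-\ln(1-2/m)\le2/m+4/m^2$. Suppose that $x\in B_i$ and $y\notin B_i$. Then $f(x)\ne f(y)$, or $f(x\oplus e_i)\ne f(y\oplus e_i)$, or one of $y,y\oplus e_i$ lies in $H$. By the symmetry of flipping $i$ in both $x$ and $y$,
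\begin{equation}\label{eq:exit}
\Pr[x\in B_i,\,y\notin B_i]\le2\Pr[x\in B_i,\,f(x)\ne f(y)]+2\Pr[x\in B_i,\,y\in H].
\end{equation}
Let $F=(2f-1)\sum_{i\in R}1_{B_i}$, so that $\norm F_1=\Sigma$ and $\norm F_\infty\le d$. By Lemma~\ref{lem:high},
\[
\sum_{i\in R}\Pr[x\in B_i,\,f(x)\ne f(y)]=\inner F{f-P_tf}\le\frac{td}2\Sigma+d\sqrt{2t}\,\Tail_d(f).
\]
Also $\sum_{i\in R}\Pr[x\in B_i,\,y\in H]\le d\mu(H)\le\sqrt d\,\Tail_d(f)$. Sum~\eqref{eq:exit} over $i\in R$ and apply Lemma~\ref{lem:sse}. Since $d\sqrt t\lesssim\sqrt d$, we obtain
\[
\Big(L-1-\frac{2L^2}m-mtd\Big)\Sigma\lesssim m\sqrt d\,\Tail_d(f).
\]
As $L\le4d$ and $mtd\le2d+4d/m$, the coefficient on the left is at least $2r-1-36d^2/m\ge r/2$. Hence $\Sigma\lesssim(d/r)^2\sqrt d\,\Tail_d(f)$.
\end{proof}

\subsection{Robust Versions}
Fix an assignment. If each $v_i$ is $i$-odd, then Fact~\ref{fact:charge} with $w(x)=1_{i\in\Piv(x)}$ gives
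\begin{equation}\label{eq:assign}
\sum_i\inner{D_if}{v_i}\le2\E_x\Big[\sum_{i\in\Piv(x)}|v_i(x)|\Big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:robust}, item 1]
Let $\cJ$ be the top $J$ coordinates. By~\eqref{eq:heat},~\eqref{eq:assign}, Fact~\ref{fact:grad} and the bound $|D_iP_uf|\le1$,
\[
V-\norm{P_th}_2^2\le\inner f{f-P_{2t}f}\le\frac12\int_0^{2t}\E\big[\min(\sigma,\beta(u)\sqrt\sigma)\big]du\le\E\big[\min(t\sigma,\sqrt{t\sigma})\big]\le t^pA.
\]
In the proof of Lemma~\ref{lem:low}, use~\eqref{eq:assign} in place of the first inequality of~\eqref{eq:pair}. This gives
\[
\norm{P_th}_2^2\le\alpha^{\tanh t}V+\E[\min(\tau\sigma,2\sqrt\sigma)]\le\alpha^{\tanh t}V+2\tau^{2p-1}A,
\]
where we used $\min(a,b)\le a^{2p-1}b^{2-2p}$. Choose $t=(\eps/(8A))^{1/p}$, $\tau=(\eps/(16A))^{1/(2p-1)}$ and $J=\lfloor4^{1/t}/(4t\tau^2)\rfloor$, which is of the required size. Then $\alpha^{\tanh t}\le1/2$, so $V/2\le\eps/4$ and $\norm h_1\le\eps$.
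\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}, item 2]
We repeat the truncation, now with a threshold that depends on the coordinate and on the time. Let $a_{i,u}=P_{2u}D_if$. By Parseval's identity,
\[
\var(f)=\int_0^\infty\sum_i\norm{a_{i,u}}_2^2\,du=\frac12\int_0^\infty\sum_i\norm{P_uD_if}_2^2\,du.
\]
Since $D_if$ is $i$-odd, $a_{i,u}=e^{-2u}P_{2u}^{[n]\setminus\{i\}}D_if$, and so $\norm{a_{i,u}}_1\le e^{-2u}I_i[f]$. Let $\lambda_u=4^{\coth u}$ and $Z_{i,u}=\{|a_{i,u}|>\lambda_ue^{-2u}I_i[f]\}$. Markov's inequality gives $\mu(Z_{i,u})\le1/\lambda_u$. By~\eqref{eq:hc1}, we get $\E[a_{i,u}^21_{Z_{i,u}}]\le\frac14\norm{P_uD_if}_2^2$. Thus the large values contribute at most $\var(f)/2$.

The small values contribute $\inner{D_if}{v_{i,u}}$, where $v_{i,u}=P_{2u}(a_{i,u}(1-1_{Z_{i,u}}))$ is $i$-odd. As in~\eqref{eq:field}, we have $|v_{i,u}|\le\lambda_ue^{-2u}I_i[f]$ and $\sum_iv_{i,u}^2\le\beta(2u)^2$. By~\eqref{eq:assign} and Cauchy--Schwarz,
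\[
\frac12\var(f)\le2\E_x\left[\sqrt{\sigma(x)}\int_0^\infty\min\Big(\lambda_ue^{-2u}\sqrt{M(x)},\,\beta(2u)\Big)du\right].
\]
The integral is always at most $\pi/4$. If $0<M(x)\le1/2$, split it at $u_0=8/\log(1/M(x))$. The range $u\le u_0$ contributes at most $\sqrt{u_0}$. For $u\ge u_0$ we have $\lambda_u\le4^{1+1/u}\le4M(x)^{-1/4}$, so this range contributes at most $2M(x)^{1/4}$. In all cases the integral is $\lesssim1/\sqrt{\log(2+1/M(x))}$.
\end{proof}

\section{Optimal Junta Sizes}
In this section we prove Theorems~\ref{thm:general} and~\ref{thm:moments}. All of the lower bounds come from one family of functions.

\begin{lemma}\label{lem:example}
Let $0<\delta\le1/64$, let $k,\ell$ be positive integers with $\ell$ odd, and let $m$ be a real number with $\log(1/\delta)\le m\le k/10^4$. There is a Boolean function $f$ such that:
\begin{enumerate}
\item $s_f\le k+\ell$ everywhere, $\Pr[s_f>k]\lesssim\delta/\sqrt\ell$, and $\Pr[s_f>0]\lesssim\delta\big(\sqrt{m/k}+1/\sqrt\ell\big)$;
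\item $f$ is not $\delta$-close to any junta of size at most $8\delta2^m\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=\sqrt{m/k}\le1/100$ and $r=\lfloor k/2-\theta k\rfloor$. Let $\nu$ be the measure of a Hamming ball of radius $r$ in $\{0,1\}^k$. Hoeffding's inequality gives $\nu\le e^{-2m}\le2^{-m}\le\delta$.

We first show that this ball has a small boundary. Since $\theta k=m/\theta\ge6/\theta$, every integer $j\in[r-1/\theta,r+1]$ satisfies $j-1\ge k/2-2\theta k$. For such $j$,
\[
\binom k{j-1}\Big/\binom kj=\frac j{k-j+1}\ge1-8\theta.
\]
Hence $\binom k{r+1}\lesssim\binom kj$ for every integer $j\in[r-1/\theta,r]$, and there are at least $1/\theta$ of these. It follows that the spheres of radii $r$ and $r+1$ have total measure $\lesssim\theta\nu$.

Let $q=\lceil64\delta/\nu\rceil$, so that $64\delta\le q\nu\le65\delta$. The union of $q$ such balls with independent uniform centers has expected measure at least $1-e^{-64\delta}\ge32\delta$. Fix centers for which the measure is at least $32\delta$. Let $U_j$ be the $j$th ball with all earlier balls removed. For $x\in\{0,1\}^k$ and $y^1,\ldots,y^q\in\{0,1\}^\ell$, define
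\[
f(x,y^1,\ldots,y^q)=\begin{cases}\Maj(y^j)&\text{if }x\in U_j,\\0&\text{if $x$ lies in no ball.}\end{cases}
\]

A coordinate of $x$ can be sensitive only if $x$ is at distance $r$ or $r+1$ from some center. This has probability $\lesssim q\theta\nu\lesssim\delta\theta$. A coordinate of $y^j$ can be sensitive only if $x\in U_j$ and $y^j$ has weight $(\ell\pm1)/2$. The probability that this happens for some $j$ is $\lesssim\delta/\sqrt\ell$, and it happens for at most one $j$. This proves the first item.

For the second item, we claim that a function of a set $S$ of at most $\ell/2$ bits disagrees with $\Maj$ with probability at least $1/8$. Let $G=\E[\Maj\mid y_S]$. By symmetry, $\Maj$ has the same Fourier weight on the nonempty subsets of $S$ as on those of a disjoint set of equal size. Hence $\var(G)\le1/8$. The probability of disagreement is at least $\E[\min(G,1-G)]\ge\E[G(1-G)]=1/4-\var(G)\ge1/8$, as claimed.

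A junta of size at most $8\delta2^m\ell$ reads more than half of the bits of at most $16\delta2^m$ blocks $y^j$. The corresponding sets $U_j$ have total measure at most $16\delta$, so the remaining sets have total measure at least $16\delta$. For each $x$ in a remaining set $U_j$, and each fixing of the blocks other than $y^j$, the junta errs with probability at least $1/8$. Its total error is therefore at least $2\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
\paragraph{The lower bound.}
Let $c$ be a small absolute constant, let $\delta$ be admissible for $b=c$, and put $K=cA/\delta$. Take any real $d$ with $\frac1{2c}\log(1/\delta)\le d<d_\phi(K)$. By the definition of $d_\phi$, there is an integer $s>d$ with
\[
\phi(s)\le K\sqrt{s/d}\le K\sqrt s.
\]
Let $N\ge s$ be any integer with $\phi(N)\le K\sqrt N$. The supremum of such $N$ is $N_\phi(K)$.

Put $k=\lfloor s/2\rfloor$ and $m=d/(3\cdot10^4)$, and let $\ell$ be the largest odd integer not exceeding $N/2$. For small $c$ we have $\delta\le1/64$, $k\ge s/3\ge10^4m$, $\ell\ge N/4$ and $m\ge2\log(1/\delta)$. Let $f$ be given by Lemma~\ref{lem:example}. Since $k\le s$, $k+\ell\le N$ and $\phi(s)\le\phi(N)$,
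\[
\E[\phi(s_f)]\le\phi(s)\Pr[s_f>0]+\phi(N)\Pr[s_f>k]
\lesssim\delta\left(\phi(s)\sqrt{\frac ds}+\frac{\phi(N)}{\sqrt N}\right)\le2\delta K=2cA.
\]
So $\E[\phi(s_f)]\le A$ when $c$ is small. As $\eps\le\delta$, the second item of the lemma gives
\[
J_\phi(A,\eps)\ge8\delta2^m\ell\ge N2^{m/2}\ge N2^{cd}.
\]
Taking suprema over $N$, $d$ and $\delta$ gives $J_\phi(A,\eps)\ge\Lambda_c$.

\paragraph{The upper bound.}
Let $C$ be a large absolute constant. We may assume that $\Lambda_C<\infty$. Let $\E[\phi(s_f)]\le A$, let $\cJ$ be the top $J=\lfloor\Lambda_C\rfloor$ coordinates, and let $\delta=\norm h_1=2V\le 1/2$. Suppose, for a contradiction, that $\delta>\eps$. Put $K=CA/\delta$, $d=d_\phi(K)$ and $N=N_\phi(K)$. The definitions give $\sqrt{s/d}\le\phi(s)/K$ for integers $s>d$, and $\sqrt s\le\phi(s)/K$ for integers $s>N$. Therefore
\begin{equation}\label{eq:tails}
\frac{\Tail_d(f)}{\sqrt d}\le\frac\delta C,\qquad\Tail_N(f)\le\frac\delta C.
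\end{equation}
We distinguish three cases.

Suppose first that $d<1$. Then $\E[\sqrt{s_f}]=\Tail_d(f)\le\delta/C$. On the other hand,~\eqref{eq:V} and Fact~\ref{fact:grad} give $\delta=2V\le\frac\pi4\E[\sqrt{s_f}]$, a contradiction.

Suppose next that $d\ge1$ and $\log(1/\delta)\le Cd$. Then $\delta$ is admissible for $b=C$, so $d$ and $N$ are finite and $J+1>N2^{Cd}$. For large $C$ we may apply~\eqref{eq:main} with $\gamma=1$. Together with~\eqref{eq:tails} it gives $\delta\le400\delta/C$, a contradiction.

Finally, suppose that $d\ge1$ and $\delta<2^{-Cd}$. Take $t=1/(8d)$. By~\eqref{eq:hc2}, we have $\norm{P_th}_2^2\le\delta\cdot2^{-C/16}\le V/4$. Now~\eqref{eq:high} and~\eqref{eq:tails} give $\frac34V\le\frac14V+\delta/C$. This says that $\delta/4\le\delta/C$, a contradiction.

Hence $\norm h_1\le\eps$, and $f$ is $\eps$-close to a $J$-junta.\qed

\subsection{Proof of Theorem~\ref{thm:moments}}
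Write $K=A/\eps\ge1$. If $\E[s_f^p]\le A$, then
\[
\frac{\Tail_d(f)}{\sqrt d}\le\frac A{d^p},\qquad\Tail_N(f)\le\frac A{N^{p-1/2}}.
\]
Apply Theorem~\ref{thm:tail} with $d=(2C_0K)^{1/p}$ and $N=(2C_0K)^{2/(2p-1)}$, where we assume $C_0\ge1$. The error is at most $\eps$. Since $d\le4C_0^2K^{1/p}$ and $K^{1/p}\ge1$, the junta size $C_0N8^d$ is as claimed in the first item.

For the second item, let $\phi(s)=s^p$, and let $c_1\le1/2$ be a constant for which the lower bound in Theorem~\ref{thm:general} holds. Assume that $\eps\le c_1$ and $K^{1/p}\ge C\log(1/\eps)$, with $C$ large in terms of $c_1$. Then $(c_1K)^{1/p}\ge c_1^2K^{1/p}\ge1$, and so
\[
d_\phi(c_1K)\ge\lfloor(c_1K)^{1/p}\rfloor\ge\tfrac12c_1^2K^{1/p},
\qquad
N_\phi(c_1K)=\lfloor(c_1K)^{\frac2{2p-1}}\rfloor\ge\tfrac12(c_1K)^{\frac2{2p-1}}.
\]
In particular, $\delta=\eps$ is admissible for $b=c_1$. Theorem~\ref{thm:general} gives
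\[
J_\phi(A,\eps)\ge\tfrac12(c_1K)^{\frac2{2p-1}}\,2^{c_1^3K^{1/p}/2}>(cK)^{\frac2{2p-1}}\,2^{cK^{1/p}}
\]
for $c=c_1^3/4$, where the last step uses $K^{1/p}\ge C$.\qed

\end{document}
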